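\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\PFl}[2]{\Fl_{#1;#2}}

\title[Total positivity via row and column operations]{On total positivity for partial flag varieties via row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partial flag in $\mathbb{R}^n$ is totally positive in the sense of Lusztig if it comes from a totally positive matrix, and Pl\"{u}cker positive if its Pl\"{u}cker coordinates are positive. Bloch and Karp (2023) proved that these conditions are equivalent, as are their nonnegative versions, exactly when the subspaces in the flag have consecutive dimensions. We give a shorter proof, which uses only the basic properties of the determinant and quotes no result from the theory of total positivity. When the dimensions are consecutive, we build the totally positive matrix by column operations. When there is a gap, one quadratic inequality separates the two notions.
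\end{abstract}

\maketitle

\section{Introduction}\label{sec_introduction}

\noindent A {\itshape totally positive} matrix is a real matrix in which every square submatrix has positive determinant. Lusztig \cite{Lus94,Lus98} extended this classical notion to reductive groups and their flag varieties, and Postnikov \cite{Pos} developed a combinatorial theory for Grassmannians starting from the signs of Pl\"{u}cker coordinates. Passing between the two theories requires a comparison theorem, and our aim is to give a simple proof of it.

\subsection{Positive matrices vs.\ positive Pl\"{u}cker coordinates}
For $K\subseteq\{1,\dots,n-1\}$, let $\PFl{K}{n}(\mathbb{R})$ be the variety of chains $(V_k)_{k\in K}$ of subspaces of $\mathbb{R}^n$ with $\dim(V_k)=k$. An invertible matrix gives such a chain by taking the spans of its initial columns. The chains given by totally positive matrices form Lusztig's set $\PFl{K}{n}^{>0}$, whose closure is $\PFl{K}{n}^{\ge 0}$. The chains with positive and with nonnegative Pl\"{u}cker coordinates form the sets $\PFl{K}{n}^{\Delta>0}$ and $\PFl{K}{n}^{\Delta\ge 0}$. We reprove the main theorem of Bloch and Karp:

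\begin{thm}[{\cite[Theorem 1.1]{BK23}}]\label{main}
For all $n\ge 0$ and $K\subseteq\{1,\dots,n-1\}$, these three statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, itemsep=2pt]
\item\label{main_tp} $\PFl{K}{n}^{>0}=\PFl{K}{n}^{\Delta>0}$;
\item\label{main_tnn} $\PFl{K}{n}^{\ge 0}=\PFl{K}{n}^{\Delta\ge 0}$;
\item\label{main_interval} $K$ is a (possibly empty) interval of integers.
\end{enumerate}
\end{thm}

Besides the Cauchy--Binet identity, the proof in \cite{BK23} uses nine auxiliary results. Three of them are quoted from the literature: Fekete's criterion, the existence of a path of totally positive matrices tending to the identity, and the duality between the Pl\"{u}cker coordinates of a subspace and of its orthogonal complement. Our proof uses neither Cauchy--Binet nor these three results. It consists of four short lemmas, each proved directly and independently of the others.

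For \ref{main_interval} $\Rightarrow$ \ref{main_tp}, we keep the plan of \cite{BK23}, which is to complete the flag first. Reading off the leading terms of two determinants replaces Fekete's criterion and duality (Lemma~\ref{extension}). We then reach a totally positive matrix by repeatedly adding a large multiple of a column to the next one (Lemma~\ref{columns}).

For \ref{main_tp} $\Rightarrow$ \ref{main_tnn}, we add small multiples of rows to adjacent rows (Lemma~\ref{rows}). Since we prove the implications in a cycle, we do not need to study the action of totally positive matrices on $\PFl{K}{n}^{\ge 0}$ or to identify its interior.

For \ref{main_tnn} $\Rightarrow$ \ref{main_interval}, the argument of \cite{BK23} lifts a certain flag to a complete nonnegative flag, intersects it with a four-dimensional coordinate subspace, and applies a lemma on nested nonnegative subspaces. We instead evaluate three of its Pl\"{u}cker coordinates and see that they violate an inequality (Lemma~\ref{inequality}).

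\subsection{History}\label{sec_history}
For Grassmannians, Theorem~\ref{main} is an unpublished result of Rietsch, with later proofs by Talaska and Williams \cite{TW13}, Lam \cite{Lam16}, and Lusztig \cite{Lus}. Boretsky \cite{Bor} treated complete flags, and Chevalier \cite[Example 10.1]{Che11} found that \ref{main_tp} fails for $n=4$ and $K=\{1,3\}$. A fuller account is in \cite[Section 1.4]{BK23}. The general theorem has since been applied to flag positroids \cite{BEW} and given analogues in types $B$ and $C$ \cite{BBEG}. These works quote it from \cite{BK23}, which contains the only earlier proof for all $K$ that we know of.

Our ingredients also have precedents. The statement of Lemma~\ref{extension} is essentially \cite[Lemma 3.4]{BK23}, and it appears before that, with inductive arguments, in work of Connell and Katz \cite[Lemmas 1.1 and 1.2]{CK}. The vector $r$ in our proof is a lexicographic extension in the sense of oriented matroids \cite[Section 7.2]{BLSWZ}. Lemmas~\ref{columns} and~\ref{rows} correspond to Lemma 3.1 and part of Proposition 3.3 of \cite{BK23}, where they are proved differently. Operations on adjacent rows and columns have been standard since Whitney \cite{Whi52} and Loewner \cite{Loe55}, and Karp \cite{Kar17} used them to perturb a subspace into a generic one, as we do for flags in Lemma~\ref{rows}.

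The inequality in Lemma~\ref{inequality} belongs to a well-studied family of inequalities between products of two minors \cite{Ska04,DKK}. For $n=4$ and $K=\{1,3\}$, it is the condition which fails in Chevalier's example. The flag on which we test it is that of \cite{BK23}, with the coordinates reordered.

\subsection{Outline}
Section~\ref{sec_background} fixes the definitions, and Section~\ref{sec_proof} contains the proof of Theorem~\ref{main}.

\section{Background}\label{sec_background}

\noindent In this section, we set up notation for minors and flags. We assume that $n\ge 1$, since for $n=0$ each set in Theorem~\ref{main} is a single point.

\subsection{Notation}
Write $[n]:=\{1,\dots,n\}$. The minor of a matrix $A$ with row set $I$ and column set $J$ is $\Delta_{I,J}(A)$. When $|I|=k$, we call $\Delta_I(A):=\Delta_{I,[k]}(A)$ a {\itshape left-justified minor of order $k$}. We say that $A$ is {\itshape positive in order $k$} if all such minors are positive, and {\itshape nonnegative in order $k$} if they are all nonnegative. We omit $A$ from the notation when it is clear.

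Suppose that we add $t$ times column $j$ to an adjacent column $j'=j\pm 1$. By multilinearity,
\begin{align}\label{operation}
\Delta_{I,J}\quad\text{becomes}\quad
\begin{cases}
\Delta_{I,J}+t\,\Delta_{I,(J\setminus\{j'\})\cup\{j\}}, & \text{if $j'\in J$ and $j\notin J$};\\
\Delta_{I,J}, & \text{otherwise}.
\end{cases}
\end{align}
There is no sign, because no element of $J$ lies between $j$ and $j'$. The same rule holds for rows.

\subsection{Partial flags}
Let $K\subseteq[n-1]$. A matrix $A$ with $n$ rows {\itshape represents} the flag $V=(V_k)_{k\in K}$ if its first $k$ columns span $V_k$ for each $k\in K$. The left-justified minors of $A$ with orders in $K$ are the {\itshape Pl\"{u}cker coordinates} of $V$. A change of representative multiplies all those of a given order by the same nonzero scalar.

\begin{defn}\label{defn_positive}
The set $\PFl{K}{n}^{>0}$ consists of the flags with a totally positive $n\times n$ representative, and $\PFl{K}{n}^{\ge 0}$ is its Euclidean closure. The set $\PFl{K}{n}^{\Delta>0}$ (respectively, $\PFl{K}{n}^{\Delta\ge 0}$) consists of the flags with a representative which is positive (respectively, nonnegative) in every order $k\in K$.
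\end{defn}

Since we may negate columns, $\PFl{K}{n}^{\Delta\ge 0}$ is cut out by the conditions $\Delta_I\Delta_{I'}\ge 0$ for $|I|=|I'|\in K$, and so it is closed. Hence
\begin{align}\label{containments}
\PFl{K}{n}^{>0}\subseteq\PFl{K}{n}^{\Delta>0}\quad\text{ and }\quad\PFl{K}{n}^{\ge 0}\subseteq\PFl{K}{n}^{\Delta\ge 0}.
\end{align}

\section{Positive matrices vs.\ positive Pl\"{u}cker coordinates}\label{sec_proof}

\noindent In this section, we establish the four lemmas and then deduce Theorem~\ref{main}.

\begin{lem}\label{extension}
Let $A$ be an $n\times k$ matrix which is positive in order $k$, where $1\le k\le n$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, itemsep=2pt]
\item\label{extension_up} If $k<n$, then we can append a column to $A$ so that the result is positive in order $k+1$.
\item\label{extension_down} If $k>1$, then $Ah$ is positive in order $k-1$ for some $h\in\SL_k(\mathbb{R})$.
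\end{enumerate}
\end{lem}

\begin{proof}
\ref{extension_up} Append the column with entries $t,t^2,\dots,t^n$. For $|I|=k+1$, expansion along this column shows that the minor in rows $I$ is a polynomial in $t$ with leading term $\Delta_{I\setminus\{m\}}(A)\,t^m$, where $m:=\max(I)$. So all these minors are positive for large $t$.

\ref{extension_down} Let $a_1,\dots,a_n$ be the rows of $A$, and put $r:=\sum_{i=1}^n(-1)^{n-i}t^ia_i$. For $|I|=k-1$, let $a_I$ be the list of rows indexed by $I$, in increasing order. Then
$$
\det(a_I,r)=\sum_{i\notin I}(-1)^{n-i}t^i\det(a_I,a_i).
$$
Let $m:=\max([n]\setminus I)$. Exactly $n-m$ elements of $I$ exceed $m$, so the leading term of this polynomial is $\Delta_{I\cup\{m\}}(A)\,t^m$. Fix $t$ so large that $\det(a_I,r)>0$ for all $I$. Then $r\neq 0$, and since $k>1$, there is $h\in\SL_k(\mathbb{R})$ with $rh=(0,\dots,0,1)$. We obtain
$$
\Delta_I(Ah)=\det(a_Ih,rh)=\det(a_I,r)>0
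$$
for all $I$ of size $k-1$.
\end{proof}

\begin{lem}\label{columns}
Let $A$ be an $n\times n$ matrix which is positive in all orders $1,\dots,n$. Then we can make $A$ totally positive by repeatedly adding a multiple of a column to the next column.
\end{lem}

\begin{proof}
Call a nonempty set $J\subseteq[n]$ {\itshape good} if every minor with column set $J$ is positive. The sets $[1],\dots,[n]$ are good, and our operations do not change their minors. List the nonempty subsets of $[n]$ in weakly increasing order of the sum of their elements, and let $J$ be the first one which is not good. As $J\neq[\,|J|\,]$, there is $j\ge 1$ with $j\notin J$ and $j+1\in J$.

Add $t>0$ times column $j$ to column $j+1$. By \eqref{operation}, each minor either is unchanged or gains $t$ times a minor whose column set is earlier in the list. Hence the sets before $J$ remain good. Every minor with column set $J$ gains $t$ times a positive number, so $J$ becomes good for large $t$. Repeating this step makes every set good.
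\end{proof}

\begin{eg}
The following steps, each with $t=1$, treat $J=\{2\}$, $\{3\}$, and $\{2,3\}$ in turn:
$$
\begin{bmatrix}1&0&0\\1&1&0\\1&2&1\end{bmatrix}\to
\begin{bmatrix}1&1&0\\1&2&0\\1&3&1\end{bmatrix}\to
\begin{bmatrix}1&1&1\\1&2&2\\1&3&4\end{bmatrix}\to
\begin{bmatrix}1&2&1\\1&3&2\\1&4&4\end{bmatrix}.
$$
All four matrices represent the same complete flag, and the last is totally positive.
\end{eg}

\begin{lem}\label{rows}
For every $K\subseteq[n-1]$, the set $\PFl{K}{n}^{\Delta>0}$ is dense in $\PFl{K}{n}^{\Delta\ge 0}$.
\end{lem}

\begin{proof}
Let $A$ represent a flag and be nonnegative in all orders in $K$. Suppose that some left-justified minor of order $k\in K$ is zero. Another is positive, because the first $k$ columns are independent. Any two $k$-subsets of $[n]$ are connected by moves which change one element by $\pm 1$, since both can be moved to $[k]$. So there are $k$-subsets $I$ and $I'=(I\setminus\{i\})\cup\{i'\}$, with $i'=i\pm1$, such that $\Delta_I>0$ and $\Delta_{I'}=0$.

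Add $t>0$ times row $i$ to row $i'$. By the row version of \eqref{operation}, no Pl\"{u}cker coordinate decreases, and $\Delta_{I'}$ becomes positive. After at most $2^n$ such steps, all Pl\"{u}cker coordinates are positive. Taking each $t$ small keeps the result as close to $A$ as we like.
\end{proof}

\begin{lem}\label{inequality}
Let $k<l$ be elements of $K\subseteq[n-1]$. For $k\le j\le l$, put
$$
p_j:=\Delta_{[j+1]\setminus\{k\}}\quad\text{ and }\quad q_j:=\Delta_{[j+1]\setminus\{k+1\}}.
$$
Then $|p_kq_l|\ge|q_kp_l|$ on $\PFl{K}{n}^{\ge 0}$.
\end{lem}

\begin{proof}
The inequality is independent of the representative and is a closed condition, so it is enough to prove it for a totally positive $n\times n$ matrix. For $k\le j<l$, we have the classical three-term Pl\"{u}cker relation
\begin{align}\label{three_term}
p_jq_{j+1}-q_jp_{j+1}=\Delta_{[j+1]}\,\Delta_{[j+2]\setminus\{k,k+1\}}.
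\end{align}
Its right-hand side is positive, so $p_k/q_k>p_{k+1}/q_{k+1}>\cdots>p_l/q_l$, as required.

For completeness, we verify \eqref{three_term}. Let $a_i$ consist of the first $j$ entries of row $i$. Expanding a determinant with a repeated column gives $\sum_{i=1}^{j+2}(-1)^i\Delta_{[j+2]\setminus\{i\}}\,a_i=0$. Apply the linear form $x\mapsto\det(a_1,\dots,a_{k-1},x,a_{k+2},\dots,a_{j+1})$. It sends $a_k$, $a_{k+1}$, and $a_{j+2}$ to $q_j$, $p_j$, and $(-1)^{j-k}\Delta_{[j+2]\setminus\{k,k+1\}}$, respectively, and kills the other terms. This gives \eqref{three_term}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\ref{main_interval} $\Rightarrow$ \ref{main_tp}: Let $K=\{k,k+1,\dots,l\}$, and represent $V\in\PFl{K}{n}^{\Delta>0}$ by an $n\times l$ matrix which is positive in orders $k,\dots,l$. (If $K=\emptyset$, take $k=l=1$ and a column of ones.) Using Lemma~\ref{extension}\ref{extension_up}, append columns until the matrix is square. Then, for $j=k,k-1,\dots,2$, apply Lemma~\ref{extension}\ref{extension_down} to the first $j$ columns. This makes the matrix positive in order $j-1$, and changes neither $V$ nor any left-justified minor of order at least $j$. The matrix is now positive in all orders, and Lemma~\ref{columns} makes it totally positive without changing $V$. Thus $V\in\PFl{K}{n}^{>0}$, and \ref{main_tp} follows from \eqref{containments}.

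\ref{main_tp} $\Rightarrow$ \ref{main_tnn}: Take closures, using Lemma~\ref{rows} and the fact that $\PFl{K}{n}^{\Delta\ge 0}$ is closed.

\ref{main_tnn} $\Rightarrow$ \ref{main_interval}: If $K$ is not an interval, choose $k<l$ in $K$ with $k+1\notin K$, so that $k+2\le l\le n-1$. Let $A$ be the $n\times(n-1)$ matrix with rows
$$
e_1,\ \dots,\ e_{k+2},\ e_k,\ e_{k+3},\ \dots,\ e_{n-1},
$$
where $e_1,\dots,e_{n-1}$ is the standard basis of $\mathbb{R}^{n-1}$. That is, $A$ is an identity matrix with a second copy of row $k$ inserted in position $k+3$. It has rank $n-1$, so it represents some $V\in\PFl{K}{n}(\mathbb{R})$.

A nonzero left-justified minor of $A$ of order $j$ uses the rows $e_1,\dots,e_j$ in some order. It equals $1$ unless it uses the second copy of $e_k$, in which case $j\ge k$ and it equals $(-1)^{\min(j-k,\,2)}$. So a negative value occurs only in order $k+1\notin K$, and $V\in\PFl{K}{n}^{\Delta\ge 0}$. On the other hand, $A$ has $p_k=0$ and $q_k=p_l=1$. By Lemma~\ref{inequality}, $V\notin\PFl{K}{n}^{\ge 0}$, so \ref{main_tnn} fails.
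\end{proof}

\end{document}
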